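\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\alph*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bad}{\mathcal{O}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp Lipschitz truncation on $\BV$]{A sharp Lipschitz truncation for\\ functions of bounded variation}
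\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every function of bounded variation, scalar or vector-valued, has $\lambda$-Lipschitz truncations which converge area-strictly and differ from it only where the maximal function of its gradient exceeds $\lambda/c$. This removes the unbounded loss in the Lipschitz constant from a theorem of Breit, Diening and Gmeineder. The set on which the function is changed has asymptotically the least possible measure. On $\R^n$ and on bounded convex domains the measure and stability estimates hold with constant one, and neither total variation nor area increases. The inequality behind this characterises convexity.
\end{abstract}

\maketitle

\section{Introduction}

By \textsc{Lusin}'s theorem, a measurable function becomes continuous after a change on a set of small measure. \textsc{Liu} \cite{Liu} showed that a Sobolev function can even be made $C^1$. The quantitative form of this principle is the \emph{Lipschitz truncation} of \textsc{Acerbi \& Fusco} \cite{AF84,AF88}. One redefines $u\in W^{1,p}(\R^n)$ on the \emph{bad set} $\bad_\lambda:=\{\M(Du)>\lambda\}$, where $\M$ is the maximal operator, and obtains $u_\lambda$ with
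\begin{equation}\label{eq:AF}
\|\nabla u_\lambda\|_\infty\le c\lambda,\qquad \lambda^p|\{u_\lambda\ne u\}|\le c\|\nabla u\|_p^p .
\end{equation}
Applications such as \cite{AF84,DMS} rely on the fact that the same $\lambda$ appears in both estimates.

For $u\in\BV$, \eqref{eq:AF} persists with $p=1$ and the total variation on the right \cite[Sec.~6.6.2]{EG}. Norm convergence is impossible if $Du$ has a singular part, and its natural substitute is area-strict convergence. \textsc{Breit, Diening \& Gmeineder} \cite{BDG} observed that the usual Whitney-type truncation need not converge even strictly. By adding local mollifications they obtained, for scalar $u$, functions $u_\lambda$ which agree with $u$ outside $\bad_\lambda$, converge area-strictly, and satisfy
\begin{equation}\label{eq:BDG}
\|\nabla u_\lambda\|_\infty\le \frac{c\lambda}{h(\lambda)^{n+1}},\qquad
|Du_\lambda|(\R^n)\le |Du|(\R^n)+c\,h(\lambda)|Du|(\bad_\lambda).
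\end{equation}
Here $h$ is a prescribed function which has to tend to zero. Thus convergence is gained at the expense of \eqref{eq:AF}.

Our aim is to remove this loss. On $\R^n$ it turns out that one can have $h=1$ in the first estimate of \eqref{eq:BDG} and $h=0$ in the second at the same time. We use no covering of the bad set. Just as the ordinary truncation $\min\{u,\lambda\}$ is the $L^2$-projection of $u$ onto $\{v\le\lambda\}$, we take the $L^2$-projection $P_\lambda u$ onto $\{|\nabla v|\le\lambda\}$. Although $P_\lambda u$ is defined by a global minimisation, we show that it equals $u$ wherever $\M(Du)$ is small compared with $\lambda$, and almost everywhere on $\{|\nabla P_\lambda u|<\lambda\}$.

Let $n\ge2$ and $N\ge1$, and let $\Omega$ be $\R^n$ or a bounded Lipschitz domain. We treat free and zero boundary values together:
\begin{itemize}
\item[(F)] $X:=\Omega$ and $u\in\BV(\Omega;\R^N)$;
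\item[(Z)] $\Omega$ is bounded, $X:=\R^n$, and $u\in\BV(\R^n;\R^N)$ vanishes outside $\Omega$.
\end{itemize}
In both cases $Du=\nabla u\,\Leb+D^su$ is a measure on $X$, extended by zero. In case (Z) it includes the jump across $\partial\Omega$. Matrices carry the Frobenius norm.

\begin{theorem}\label{thm:main}
There is $c=c(n,N,\Omega)$ such that for every $u$ as in {\rm(F)} or {\rm(Z)} there are Lipschitz maps $u_\lambda\colon X\to\R^N$, $\lambda>0$, with the following properties, where $E_\lambda:=\{u_\lambda\neq u\}$.
\begin{enumerate}
\item\label{it:lip} \emph{(Lipschitz bound)} $\|\nabla u_\lambda\|_\infty\le\lambda$.
\item\label{it:small} \emph{(Small change)} $E_\lambda\subset\bad_{\lambda/c}$ up to a null set, and
\[
\lambda|E_\lambda|\le c|Du|(\bad_{\lambda/c}),\qquad \lim_{\lambda\to\infty}\lambda|E_\lambda|=|D^su|(X).
\]
\item\label{it:stab} \emph{(Stability)} $\|u_\lambda\|_q\le c\|u\|_q$ for all $1\le q\le\infty$, and $\|\nabla u_\lambda\|_1\le c|Du|(X)$.
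\item\label{it:conv} \emph{(Convergence)} $u_\lambda\to u$ area-strictly in $\BV(X;\R^N)$ as $\lambda\to\infty$. For $G_\lambda=E_\lambda$ and for $G_\lambda=\bad_{\lambda/c}\cap X$,
\begin{equation}\label{eq:split}
\mathbf 1_{X\setminus G_\lambda}\nabla u_\lambda\to\nabla u\ \text{ in }L^1,\qquad
\nabla u_\lambda\,\Leb\mres G_\lambda\to D^su\ \text{ area-strictly}.
\end{equation}
\item\label{it:zero} \emph{(Zero boundary values)} In case {\rm(Z)}, $u_\lambda=0$ outside $\Omega$ for every $\lambda>0$.
\item\label{it:one} \emph{(Constant one)} Let $\Omega$ be convex, for instance $\Omega=\R^n$. Then \ref{it:stab} holds with $c=1$, $|\nabla u_\lambda|=\lambda$ a.e.\ on $E_\lambda$, and
\begin{equation}\label{eq:sun}
\lambda|E_\lambda|\le\int_{E_\lambda}|\nabla u|\dif x+|D^su|(X).
\end{equation}
For every convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{equation}\label{eq:Phi}
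\int_X\Phi(|\nabla u_\lambda|)\dif x\le\int_X\Phi(|\nabla u|)\dif x+\Phi^\infty|D^su|(X),
\end{equation}
where $\Phi^\infty:=\lim_{s\to\infty}\Phi(s)/s$ and $\infty\cdot0:=0$.
\end{enumerate}
\end{theorem}

Replacing $\lambda$ by $c\lambda$ gives the normalisation of \eqref{eq:BDG}. By \eqref{eq:Phi}, the error terms in the variation and area estimates of \cite{BDG} disappear when $\Omega$ is convex. For Sobolev maps, \eqref{eq:sun} and H\"older's inequality give \eqref{eq:AF} with $c=1$, for all $n$, $N$ and $p$. The cones $\lambda'(1-|x|)_+$ with $\lambda'\downarrow\lambda$ show that this is best possible.

The next result shows that the limit in \ref{it:small} is optimal for each individual $u$, and that in case (F) the convex domains are exactly those on which \eqref{eq:sun} can always be achieved.

\begin{theorem}\label{thm:opt}\leavevmode
\begin{enumerate}
\item If $u\in\BV(X;\R^N)$ and $w_\lambda$ are any Lipschitz maps with $|\nabla w_\lambda|\le\lambda$, then $\liminf_{\lambda\to\infty}\lambda|\{w_\lambda\ne u\}|\ge|D^su|(X)$.
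\item On every non-convex bounded Lipschitz domain $\Omega$ there is a Lipschitz function $u\colon\Omega\to\R$ such that $|\{w\ne u\}|>\int_{\{w\ne u\}}|\nabla u|\dif x$ for all Lipschitz functions $w$ with $|\nabla w|\le1$.
\end{enumerate}
\end{theorem}

For non-convex $\Omega$ we claim no rate for the excess of total variation. Remark~\ref{rem:annulus} shows that in case (Z) there is in general no rate independent of $u$.

Several ingredients have predecessors. The scalar projection $P_\lambda$ was studied by \textsc{Buccheri, Leonori \& Rossi} \cite{BLR} as a limit of $p$-Laplace problems. The principle that a projection decreases a convex functional if the resolvents of the functional preserve the convex set goes back to \textsc{Brezis \& Stampacchia} \cite{BS}; see also \cite[Ch.~IV]{Bre}. Preservation of Lipschitz bounds on convex domains is known for total variation minimisation \cite{CCN,Por} and for related vectorial flows \cite{GLM}, and Step~1 of Lemma~\ref{lem:TV} is a Bernstein argument of this kind. An analogue of that lemma for Wasserstein projections is proved in \cite{DMSV}. Variational substitutes for the Calder\'on--Zygmund decomposition appear in \cite{CCLZ,DKM}. To our knowledge, the localisation results of Subsection~\ref{sec:local}, which make $P_\lambda$ a Lipschitz truncation, are new. They use no comparison principle and therefore apply to vector-valued maps.

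Section~\ref{sec:prelim} contains the auxiliary facts on $\BV$-functions and maximal functions. In Section~\ref{sec:main} we construct the truncation. The two theorems are proved in Subsections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\fint$ for mean values. Unless stated otherwise, $c$ depends only on $n$, $N$ and $\Omega$. For bounded $\Omega$ we put $d(x):=\dist(x,\R^n\setminus\Omega)$. The nearest-point projection of $\R^N$ onto $\{|\xi|\le t\}$ is denoted by $\pi_t$. Both $\pi_t$ and $\mathrm{id}-\pi_t$ are $1$-Lipschitz. If $p$ is $1$-Lipschitz and $v$ is locally Lipschitz, then $|\partial_i(p\circ v)|\le|\partial_iv|$ for each $i$, and so $|\nabla(p\circ v)|\le|\nabla v|$ a.e.

\subsection{Radon measures}

Let $\mu=\mu^a\Leb+\mu^s$ be the Lebesgue decomposition of a finite vector measure on an open set $U$. For $\Phi(s)=s$ and $\Phi(s)=\sqrt{1+s^2}-1$, the functional
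\[
\mu\mapsto\int_U\Phi(|\mu^a|)\dif x+|\mu^s|(U)
\]
is weakly* lower semicontinuous \cite[Thm.~2.34]{AFP}. We say that $\mu_k\to\mu$ \emph{area-strictly} if $\mu_k\to\mu$ weakly* and both functionals converge to their values at $\mu$. For bounded $U$ this is the usual notion; subtracting $1$ keeps the area finite on $\R^n$.

\subsection{Functions of bounded variation}

We refer to \cite[Ch.~3]{AFP} for the basic theory. Area-strict convergence in $\BV$ means $L^1$-convergence together with area-strict convergence of the derivatives. If $u\in\BV$ and $w$ is locally Lipschitz, then
\begin{equation}\label{eq:locality}
\nabla w=\nabla u\quad\text{a.e.\ on }\{w=u\}.
\end{equation}
This allows us to read off area-strict convergence from the size of $\{w\ne u\}$.

\begin{lemma}\label{lem:crit}
Let $X\subset\R^n$ be any open set and $u\in\BV(X;\R^N)$. Let $u_\lambda$ be locally Lipschitz with $|\nabla u_\lambda|\le\lambda$, and put $E_\lambda:=\{u_\lambda\ne u\}$.
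\begin{enumerate}
\item $\liminf_{\lambda\to\infty}\lambda|E_\lambda|\ge|D^su|(X)$.
\item If $\lambda|E_\lambda|\to|D^su|(X)$ and $u_\lambda\to u$ in $L^1$, then $u_\lambda\to u$ area-strictly, and \eqref{eq:split} holds whenever $E_\lambda\subset G_\lambda\subset X$ and $|G_\lambda|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both integrands above satisfy $\Phi(s)\le s$. So \eqref{eq:locality} gives, for measurable $G\subset X$,
\begin{equation}\label{eq:crit}
\int_G\Phi(|\nabla u_\lambda|)\dif x\le\int_G\Phi(|\nabla u|)\dif x+\lambda|E_\lambda|.
\end{equation}
Ad (a). Suppose $\lambda|E_\lambda|\to L<\infty$ along a sequence. Then $\pi_k\circ u_\lambda\to\pi_k\circ u$ in $L^1$ for each $k$. Lower semicontinuity and \eqref{eq:crit} give $|D(\pi_k\circ u)|(X)\le\|\nabla u\|_1+L$. Letting $k\to\infty$ yields $|D^su|(X)\le L$.

Ad (b). By \eqref{eq:crit}, $Du_\lambda$ is bounded and hence converges weakly* to $Du$. The first limit in \eqref{eq:split} follows from \eqref{eq:locality}, so the second holds weakly*. Now combine lower semicontinuity with \eqref{eq:crit} for $G=X$ and for $G=G_\lambda$.
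\end{proof}

\begin{lemma}\label{lem:layer}
If $\Omega$ is a bounded Lipschitz domain and $u\in\BV(\Omega;\R^N)$, then
\[
\limsup_{t\to\infty}\,t\,|\{x\in\Omega:|u(x)|>t\,d(x)\}|\le\int_{\partial\Omega}|\tr u|\dif\Haus .
\]
\end{lemma}

\begin{proof}
Compact subsets of $\Omega$ do not contribute, since $u\in L^1$. By a partition of unity it suffices to estimate $t\int_\Omega\varphi\mathbf 1_{\{|u|>td\}}\dif x$. Here $0\le\varphi\le1$ is continuous with compact support in a chart in which $\Omega$ consists of the points $(x',\psi(x')+s)$, $0<s<s_0$, with $\psi$ Lipschitz. On the support of $\varphi$ we have $d\ge s/c$. If $\psi$ is differentiable at $x'$, then $d/s\to(1+|\nabla\psi(x')|^2)^{-1/2}$ as $s\downarrow0$.

For a.e.\ $x'$, the slice $s\mapsto u(x',\psi(x')+s)$ has bounded variation and tends to the trace as $s\downarrow0$. Its $L^\infty$-norm $S(x')$ is integrable in $x'$. On the slice, $|u|>td$ forces $s\le cS(x')/t$. Hence $t\int\varphi\mathbf 1_{\{|u|>td\}}\dif s$ is bounded by $cS(x')$, and its upper limit is at most $(\varphi|\tr u|)(x',\psi(x'))\sqrt{1+|\nabla\psi(x')|^2}$. Fatou's lemma concludes the proof.
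\end{proof}

\subsection{The maximal operator}

As in \cite{BDG}, let $\M\mu(x):=\sup_{Q\ni x}|\mu|(Q)/|Q|$, where $Q$ runs through the open cubes parallel to the axes. Vitali's covering lemma gives
\begin{equation}\label{eq:weak}
t\,|\{\M\mu>t\}|\le c(n)\,|\mu|(\{\M\mu>t\}).
\end{equation}

\begin{lemma}\label{lem:point}
Let $X$ be convex, let $u$ be as in {\rm(F)} or {\rm(Z)}, and let $x\in\Omega$ be a Lebesgue point of $u$. Then
\begin{enumerate}
\item $\fint_{B_r(x)\cap X}|u-u(x)|\dif y\le c\,r\,\M(Du)(x)$ for all $r>0$;
\item $|u(x)|\le c\,d(x)\M(Du)(x)$ in case {\rm(Z)}.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\le\diam X$, so that $|B_r(x)\cap X|\ge r^n/c$. The $L^1$-Poincar\'e constant of a convex set is at most its diameter \cite{AD}. Hence the mean oscillation of $u$ on $B_r(x)\cap X$ is at most $cr\M(Du)(x)$. Summing over the radii $2^{-k}r$ gives (a). For (b), take $r=2d(x)$ and note that $u=0$ on a fixed proportion of $B_r(x)$.
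\end{proof}

\begin{lemma}\label{lem:ext}
Let $\Omega$ be a bounded Lipschitz domain and fix a ball $B\Supset\Omega$. Every $u\in\BV(\Omega;\R^N)$ has an extension $\bar u\in\BV(B;\R^N)$ with $|D\bar u|(\partial\Omega)=0$,
\[
\|\bar u\|_{L^q(B)}\le c\|u\|_{L^q(\Omega)}\quad(1\le q\le\infty),\qquad
\M(D\bar u)\le c\,\M(Du\mres\Omega)\quad\text{on }\Omega .
\]
\end{lemma}

\begin{proof}
We extend constants by constants, and so may assume $\int_\Omega u=0$. Take the usual extension by a partition of unity and bi-Lipschitz reflections \cite[Prop.~3.21]{AFP}. Only the last estimate needs proof. The reflections fix $\partial\Omega$, so for $x\in\Omega$
\[
|D\bar u|(B_r(x))\le c|Du|(B_{cr}(x)\cap\Omega)+c\int_{B_{cr}(x)\cap\Omega}|u|\dif y .
\]
Poincar\'e's inequality along chains of balls gives the standard potential estimate $|u(y)|\le c\int_\Omega|y-z|^{1-n}\dif|Du|(z)$ a.e.; see \cite{Haj}. Also $\int_{B_r(x)}|y-z|^{1-n}\dif y\le cr^n|x-z|^{1-n}$. So the last term is at most $cr^n\int_\Omega|x-z|^{1-n}\dif|Du|(z)$. Splitting into dyadic annuli bounds this by $cr^n\diam(\Omega)\M(Du\mres\Omega)(x)$.
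\end{proof}

\section{Lipschitz truncation by projection}\label{sec:main}

In Subsections~\ref{sec:def} and~\ref{sec:local} we assume that $X$ is convex. This means that $\Omega$ is convex in case (F), and it is no restriction in case (Z). Of $u$ we only require there that $u\in L^1(X;\R^N)$ and $u=0$ on $X\setminus\Omega$.

\subsection{Definition of the truncation}\label{sec:def}

Consider the closed convex set
\[
K_\lambda:=\{v\in L^2(X;\R^N): v\text{ is Lipschitz},\ |\nabla v|\le\lambda\text{ a.e.},\ v=0\text{ on }X\setminus\Omega\}.
\]
Its elements are $\lambda$-Lipschitz. Averaging over balls shows that
\begin{equation}\label{eq:sup}
\|z\|_\infty\le2\lambda r+cr^{-n/2}\|z\|_2\qquad\text{for }z\in K_{2\lambda},\ 0<r\le1 .
\end{equation}
Therefore $v\mapsto\frac12\|v\|_2^2-\int_Xu\cdot v\dif x$ is $L^2$-continuous, coercive and strictly convex on $K_\lambda$. We define $P_\lambda u$ as its unique minimiser. For $u\in L^2$ this is the point of $K_\lambda$ nearest to $u$. We have $P_\lambda u=\lambda P_1(u/\lambda)$, and $v=P_\lambda u$ satisfies
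\begin{equation}\label{eq:VI}
\int_X(u-v)\cdot(w-v)\dif x\le0\qquad\text{for all }w\in K_\lambda .
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
$P_\lambda$ is continuous from $L^1$ to $L^2$, and $\|P_\lambda u\|_q\le\|u\|_q$ for $1\le q\le\infty$.
\end{lemma}

\begin{proof}
Let $v=P_\lambda u$ and $v'=P_\lambda u'$. Adding the two inequalities \eqref{eq:VI} gives $\|v-v'\|_2^2\le\|u-u'\|_1\|v-v'\|_\infty$. Continuity follows from \eqref{eq:sup} with $r=1$.

Let $\Psi(\xi):=|\xi|^q$ with $q<\infty$. The map $p_\tau:=(\mathrm{id}+\tau\partial\Psi)^{-1}$ is $1$-Lipschitz, fixes $0$, and tends to the identity as $\tau\downarrow0$. Thus $w:=p_\tau\circ v\in K_\lambda$. Since $(v-w)/\tau\in\partial\Psi(w)$,
\[
\tau\big(\Psi(u)-\Psi(w)\big)\ge(v-w)\cdot(u-w)\ge(v-w)\cdot(u-v).
\]
By \eqref{eq:VI} we get $\|w\|_q\le\|u\|_q$, and Fatou's lemma gives $\|v\|_q\le\|u\|_q$. The case $q=\infty$ follows by letting $q\to\infty$.
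\end{proof}

\subsection{The set on which the function is changed}\label{sec:local}

Multiplication by a cut-off function does not preserve $K_\lambda$. We localise \eqref{eq:VI} with positive weights instead.

\begin{lemma}\label{lem:weight}
Let $v=P_\lambda u$. Let $\ell\colon X\to\R^N$ and $\eta\colon X\to(0,\infty)$ be bounded and Lipschitz, with $\ell=0$ on $X\setminus\Omega$, $\eta\ell\in L^2$, and
\[
|\nabla\eta|\,|v-\ell|\le\eta\,(\lambda-|\nabla\ell|)\quad\text{a.e.}
\]
Then $\int_X\eta\,(u-v)\cdot(\ell-v)\dif x\le0$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Then $w:=v+\eta(\ell-v)$ satisfies
\[
|\nabla w|\le(1-\eta)\lambda+\eta|\nabla\ell|+|\nabla\eta||v-\ell|\le\lambda .
\]
So $w\in K_\lambda$, and \eqref{eq:VI} applies.
\end{proof}

\begin{lemma}[Localisation]\label{lem:good}
For each $\eps\in(0,1)$ there is $\delta=\delta(n,\eps)\in(0,1)$ with the following property. Let $x_0\in X$, and let $\ell$ be bounded and Lipschitz with $|\nabla\ell|\le(1-\eps)\lambda$ and $\ell=0$ on $X\setminus\Omega$. If
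\[
\fint_{B_r(x_0)\cap X}|u-\ell|\dif x\le\delta\lambda r\qquad\text{for all }r>0,
\]
then $|P_\lambda u(x)-\ell(x)|\le\eps\lambda|x-x_0|$ on $X$. In particular, $P_\lambda u(x_0)=\ell(x_0)$.
\end{lemma}

\begin{proof}
In this proof $c=c(n)$. We may take $x_0=0$ and $\lambda=1$. Put $z:=P_1u-\ell$, $m:=n+3$ and $\beta:=\eps/m$. Suppose that $S:=\{x\in X:|z(x)|>\beta|x|\}$ is not empty. As $z$ is bounded, $R:=\beta^{-1}\sup_S|z|$ lies in $(0,\infty)$, and
\[
|z(x)|\le\beta\max\{R,|x|\}\qquad\text{on }X.
\]
Hence $\eta:=\max\{R,|x|\}^{-m}$ satisfies $|\nabla\eta||z|\le\eps\eta$. Lemma~\ref{lem:weight} yields
\begin{equation}\label{eq:good}
\int_X\eta|z|^2\dif x\le\int_X\eta|z||u-\ell|\dif x .
\end{equation}

Let $V:=|B_R\cap X|$. By convexity, $|B_{tr}(x)\cap X|\le t^n|B_r(x)\cap X|$ for $x\in X$ and $t\ge1$. Choose $y\in S$ with $|z(y)|\ge\beta R/2$, and note that $|y|<R$. Since $z$ is $2$-Lipschitz, $|z|\ge\beta R/4$ on $B_{\beta R/8}(y)\cap X$. This set lies in $B_{2R}$ and has measure at least $(\beta/16)^nV$. So the left side of \eqref{eq:good} is at least $c^{-1}\beta^{n+2}R^{2-m}V$. The right side is at most
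\[
c\beta\sum_{k\ge0}(2^kR)^{1-m}\cdot\delta\,2^kR\cdot2^{kn}V\le c\beta\delta R^{2-m}V .
\]
If $\delta$ is a small multiple of $\beta^{n+1}$, this is a contradiction. Thus $S$ is empty.
\end{proof}

In case (Z) we shall compare with the maps $x\mapsto\pi_{td(x)}(\xi)$, $\xi\in\R^N$. They vanish outside $\Omega$ and have gradient bounded by $t$. If $|\xi|\le s\,d(x_0)$ and $0\le s\le t$, then
\begin{equation}\label{eq:cone}
|\pi_{td(x)}(\xi)-\xi|=(|\xi|-td(x))_+\le s|x-x_0| .
\end{equation}

\begin{corollary}\label{cor:good}
Let $\kappa:=\frac12\delta(n,\frac12)$, $x_0\in\Omega$ and $\xi\in\R^N$. Suppose that $\fint_{B_r(x_0)\cap X}|u-\xi|\dif x\le\kappa\lambda r$ for all $r>0$. In case {\rm(Z)} suppose also that $|\xi|\le\kappa\lambda d(x_0)$. Then $P_\lambda u(x_0)=\xi$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:good} with $\eps=\frac12$. In case (F) take $\ell\equiv\xi$. In case (Z) take $\ell=\pi_{\lambda d/2}(\xi)$ and use \eqref{eq:cone}.
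\end{proof}

\begin{lemma}[Saturation]\label{lem:sat}
We have $|\nabla P_\lambda u|=\lambda$ a.e.\ on $\{P_\lambda u\ne u\}$.
\end{lemma}

\begin{proof}
Let $\lambda=1$ and $v:=P_1u$. Consider a Lebesgue point of $u$ in $\Omega$, say $0$, at which $v$ is differentiable and $A:=\nabla v(0)$ satisfies $|A|=1-\eps<1$. It suffices to show that $u(0)=v(0)$.

There is $R>|v(0)|$ with $B_R\cap X\subset\Omega$. This is trivial in case (F). In case (Z) take $R=d(0)$, and let $\nu$ be the unit vector pointing to a nearest boundary point. Then $|v(s\nu)|\le R-s$ for $0\le s\le R$. So $|v(0)|\ge R$ would give $|A\nu|\ge1$, which is excluded.

Let $\rho>0$ be so small that $B_\rho\subset\Omega$ and $2\rho<R-|v(0)|$. Define
\[
\ell(x):=\min\Big\{1,\frac{(R-|x|)_+}{R-2\rho}\Big\}\,v(0)+\min\{|x|,(2\rho-|x|)_+\}\,A\frac{x}{|x|}.
\]
Then $|\nabla\ell|\le|A|$ in $B_{2\rho}$ and $|\nabla\ell|\le1$ elsewhere. Moreover, $\ell=0$ outside $B_R$ and $\ell(x)=v(0)+Ax$ in $B_\rho$. The number $\omega(\rho):=\sup_{0<|x|<\rho}|v(x)-\ell(x)|/|x|$ tends to zero with $\rho$, so we may assume $(n+2)\omega(\rho)\le\eps$. For $0<r<\rho$ and a unit vector $e\in\R^N$ put
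\[
\ell_r:=\ell+\eps(r-|x|)_+e,\qquad \eta:=\min\{\rho,\max\{r,|x|\}\}^{-n-2}.
\]
We have $|\nabla\ell_r|\le1$. The gradient of $\eta$ vanishes a.e.\ outside $\{r<|x|<\rho\}$, and on this annulus $|\nabla\eta||v-\ell_r|\le\eps\eta=\eta(1-|\nabla\ell_r|)$. Lemma~\ref{lem:weight} therefore gives
\begin{multline*}
\frac{\eps}{r^{n+2}}\int_{B_r}(r-|x|)(u-v)\cdot e\dif x\le\int_X\eta|v-\ell||u-v|\dif x\\
\le\omega(\rho)\int_{B_\rho}\frac{|u-v|}{\max\{r,|x|\}^{n+1}}\dif x+\frac{\|v-\ell\|_\infty\|u-v\|_1}{\rho^{n+2}}.
\end{multline*}
By Lemma~\ref{lem:stab}, $u-v\in L^1$. As $0$ is a Lebesgue point, $L:=\sup_{s>0}s^{-n}\int_{B_s\cap X}|u-v|\dif x$ is finite, and the last integral is at most $cL/r$. Multiplying by $r$ and letting $r\downarrow0$, we find $\eps\,(u(0)-v(0))\cdot e\le cL\,\omega(\rho)$. Now let $\rho\downarrow0$. Since $e$ was arbitrary, $u(0)=v(0)$.
\end{proof}

\subsection{Properties on convex domains}

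We need the polarised form of an identity of \textsc{Grisvard} \cite[Thm.~3.1.1.1]{Gri}. Let $\Omega$ be smooth, bounded and convex, and let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$. Let $y,z\in W^{1,2}(\Omega;\R^n)$ have traces which are both tangential or both normal. Then, respectively,
\begin{equation}\label{eq:Gri}
\int_\Omega\Big(\dv y\,\dv z-\sum_{i,j}\partial_iy_j\,\partial_jz_i\Big)\dif x=
\begin{cases}
\int_{\partial\Omega}\mathrm{II}(y,z)\dif\Haus,\\[2pt]
\int_{\partial\Omega}(\operatorname{trace}\mathrm{II})\,y\cdot z\dif\Haus.
\end{cases}
\end{equation}

\begin{lemma}[Total variation]\label{lem:TV}
If $\Omega$ is convex and $u$ is as in {\rm(F)} or {\rm(Z)}, then $\|\nabla P_\lambda u\|_1\le|Du|(X)$.
\end{lemma}

\begin{proof}
Put $v:=P_\lambda u$. In Steps~1 and~2 we assume that $\Omega$ is smooth and bounded and that $u\in H$. Here $H:=W^{1,2}(\Omega;\R^N)$ in case (F) and $H:=W^{1,2}_0(\Omega;\R^N)$ in case (Z). For $\eps,\tau>0$ let
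\[
\mathcal F(w):=\int_\Omega\Big(\sqrt{\eps^2+|\nabla w|^2}+\frac\eps2|\nabla w|^2\Big)\dif x ,
\]
and let $w$ minimise $\tau\mathcal F(w)+\frac12\|w-v\|_2^2$ over $H$.

\emph{Step 1: $w\in K_\lambda$.} The integrand is smooth and uniformly convex with bounded Hessian. Hence $w\in W^{2,2}(\Omega)$ by the difference quotient method, cf.\ \cite[Ch.~8]{Giu}. (After flattening the boundary, tangential differences are admissible for either choice of $H$, and the second normal derivative is recovered from the system.) Write $s:=|\nabla w|$, $a(s):=\eps+(\eps^2+s^2)^{-1/2}$ and $Y:=a(s)\nabla w$. Then
\[
\tau\dv Y=w-v\quad\text{in }\Omega,
\]
with $\partial_\nu w=0$ on $\partial\Omega$ in case (F) and $w=0$ on $\partial\Omega$ in case (Z).

Choose a non-decreasing $b\in C^1([0,\infty))$ which vanishes exactly on $[0,\lambda]$ and is eventually constant. Put $Z:=b(s)\nabla w$. Then $Y,Z\in W^{1,2}(\Omega)$, and $\nabla Z=0$ a.e.\ on $\{s\le\lambda\}$. On $\{s>\lambda\}$ we use $\sum_i\partial_iw\cdot\partial_{ij}w=s\,\partial_js$ to compute
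\begin{align*}
\sum_{\alpha,i,j}\partial_iY^\alpha_j\,\partial_jZ^\alpha_i
&=ab|\nabla^2w|^2+(ab'+a'b)s|\nabla s|^2+a'b'\Big|\sum_i\partial_is\,\partial_iw\Big|^2\\
&\ge(a+sa')(b+sb')|\nabla s|^2\ge0 .
\end{align*}
Here we used $|\nabla^2w|\ge|\nabla s|$, $|\sum_i\partial_is\,\partial_iw|\le s|\nabla s|$, $a'b'\le0$ and $a+sa'>0$.

On $\partial\Omega$ the rows $Y^\alpha$ and $Z^\alpha$ are non-negative multiples of $\nabla w^\alpha$, which is tangential in case (F) and normal in case (Z). So the boundary terms in \eqref{eq:Gri} are non-negative, and
\begin{align*}
0&\le\tau\int_\Omega\dv Y\cdot\dv Z\dif x=\int_\Omega(w-v)\cdot\dv Z\dif x\\
&=-\int_\Omega(\nabla w-\nabla v):Z\dif x\le-\int_\Omega b(s)\,s\,(s-\lambda)\dif x .
\end{align*}
The integration by parts has no boundary term, because $Z\nu=0$ or $w-v=0$ on $\partial\Omega$. It follows that $s\le\lambda$ a.e.

\emph{Step 2: smooth domains.} By convexity of $\mathcal F$, the equation for $w$, and \eqref{eq:VI},
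\[
\tau\big(\mathcal F(u)-\mathcal F(w)\big)\ge\int_\Omega(v-w)\cdot(u-w)\dif x\ge\int_\Omega(v-w)\cdot(u-v)\dif x\ge0 .
\]
Minimality gives $\|w-v\|_2^2\le2\tau\mathcal F(v)$, so $w\to v$ as $\tau\downarrow0$. Lower semicontinuity yields $\mathcal F(v)\le\mathcal F(u)$. Letting $\eps\downarrow0$ proves the claim in this case.

\emph{Step 3: general convex domains.} Let $u$ be the restriction to $X$ of a map in $C_c^\infty(\R^n;\R^N)$, supported in $\Omega$ in case (Z). Exhaust $\Omega$ by smooth bounded convex domains $\Omega_j$, which in case (Z) contain the support of $u$. Let $v_j$ be the projection of $u$ for $\Omega_j$. Then
\[
\limsup_{j\to\infty}\|u-v_j\|_{L^2(\Omega_j)}\le\|u-v\|_{L^2(\Omega)} .
\]
Indeed, in case (F) the map $v|_{\Omega_j}$ competes with $v_j$. In case (Z), $v-\pi_t\circ v$ has compact support in $\Omega$ for each $t>0$, so it competes for large $j$, and we let $t\downarrow0$.

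The $v_j$ are $\lambda$-Lipschitz and bounded by $\|u\|_\infty$. So a subsequence converges locally uniformly to some $\tilde v$. By Fatou's lemma, $\tilde v\in K_\lambda$ and $\|u-\tilde v\|_2\le\|u-v\|_2$. Hence $\tilde v=v$, and the claim follows from Step~2 and lower semicontinuity.

\emph{Step 4: general $u$.} There are $u_k$ as in Step~3 with $u_k\to u$ in $L^1$ and $\|\nabla u_k\|_1\to|Du|(X)$. This is standard in case (F). In case (Z), contract $u$ towards an interior point of $\Omega$ and mollify. Lemma~\ref{lem:stab} and lower semicontinuity finish the proof.
\end{proof}

We shall deduce parts \ref{it:lip}--\ref{it:zero} of Theorem~\ref{thm:main} from three properties:
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} $u_\lambda$ is Lipschitz, $|\nabla u_\lambda|\le\lambda$, $u_\lambda=0$ on $X\setminus\Omega$, and $\|u_\lambda\|_q\le c\|u\|_q$ for $1\le q\le\infty$;
\item\label{T2} $E_\lambda\subset\bad_{\lambda/c}$ up to a null set;
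\item\label{T3} $\limsup_{\lambda\to\infty}\lambda|E_\lambda|\le|D^su|(X)$.
\end{enumerate}

\begin{proposition}\label{prop:convex}
If $\Omega$ is convex, then $u_\lambda:=P_\lambda u$ satisfies \ref{T1}--\ref{T3} and part \ref{it:one} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:stab} and~\ref{lem:TV} give \ref{T1} and both stability estimates with $c=1$. Lemma~\ref{lem:point} and Corollary~\ref{cor:good} with $\xi=u(x_0)$ give \ref{T2}. By Lemma~\ref{lem:sat}, Lemma~\ref{lem:TV} and \eqref{eq:locality},
\[
\lambda|E_\lambda|+\int_{X\setminus E_\lambda}|\nabla u|\dif x=\int_X|\nabla u_\lambda|\dif x\le|Du|(X).
\]
This is \eqref{eq:sun}. It implies $|E_\lambda|\to0$, and then \ref{T3}.

Finally, let $k\in[0,\Phi^\infty]$ be a subgradient of $\Phi$ at $\lambda$. By \eqref{eq:sun},
\[
\int_{E_\lambda}\big(\Phi(\lambda)-\Phi(|\nabla u|)\big)\dif x\le k\int_{E_\lambda}(\lambda-|\nabla u|)\dif x\le\Phi^\infty|D^su|(X).
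\]
Together with \eqref{eq:locality}, this is \eqref{eq:Phi}.
\end{proof}

\subsection{Lipschitz domains and zero boundary values}

Now let $\Omega$ be any bounded Lipschitz domain. Let $\bar u\in\BV(B;\R^N)$ be the extension of $u|_\Omega$ from Lemma~\ref{lem:ext}. Denote by $v_\lambda$ the projection of $\bar u$ at level $\lambda$ on the ball $B$, with free boundary values. Proposition~\ref{prop:convex} applies to $v_\lambda$. Combine \ref{T3} on $B$ with Lemma~\ref{lem:crit}(a) on $B\setminus\overline\Omega$. Since $|D\bar u|(\partial\Omega)=0$, we get
\begin{equation}\label{eq:free}
\limsup_{\lambda\to\infty}\lambda|\{x\in\Omega:v_\lambda(x)\ne u(x)\}|\le|D^su|(\Omega).
\end{equation}
Together with the estimates of Lemma~\ref{lem:ext}, this proves:

\begin{proposition}\label{prop:free}
In case {\rm(F)}, $u_\lambda:=v_\lambda|_\Omega$ satisfies \ref{T1}--\ref{T3}.
\end{proposition}

For zero boundary values we cut off near $\partial\Omega$ and project once more.

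\begin{proposition}\label{prop:zero}
In case {\rm(Z)} there are maps $u_\lambda$ satisfying \ref{T1}--\ref{T3}.
\end{proposition}

\begin{proof}
Fix $\theta\in[\frac12,1)$ and write $t:=\theta\lambda$. Let $P_\lambda$ be the projection for $\Omega$ in case (Z). Put
\[
g(x):=\pi_{td(x)}(v_t(x))\ \text{ in }\Omega,\qquad g:=0\ \text{ outside }\Omega,\qquad u^\theta_\lambda:=P_\lambda g .
\]
As $|g|\le|v_t|$ in $\Omega$, property \ref{T1} holds uniformly in $\theta$.

Let $x_0\in\Omega$ be a Lebesgue point of $u$ and put $\xi:=u(x_0)$. Apply Lemma~\ref{lem:point}(a) and Lemma~\ref{lem:good} on $B$, with $\ell\equiv\xi$. For each $\sigma\in(0,1)$ we obtain $\delta_\sigma=\delta_\sigma(n,N,\Omega)>0$ such that $\M(D\bar u)(x_0)\le\delta_\sigma\lambda$ implies $|v_t(x)-\xi|\le\sigma\lambda|x-x_0|$ on $B$. It then also implies
\begin{equation}\label{eq:g}
|g(x)-\pi_{td(x)}(\xi)|\le\sigma\lambda|x-x_0|\qquad\text{on }\R^n .
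\end{equation}

\emph{Step 1: \ref{T2} holds uniformly in $\theta$.} Let $\M(Du)(x_0)\le\lambda/c$ with $c$ large. By Lemma~\ref{lem:ext}, \eqref{eq:g} holds with $\sigma=\kappa/2$. By Lemma~\ref{lem:point}(b), $|\xi|\le\frac\kappa2\lambda d(x_0)$. So \eqref{eq:cone} gives $|g(x)-\xi|\le\kappa\lambda|x-x_0|$, and Corollary~\ref{cor:good} yields $u_\lambda^\theta(x_0)=\xi$.

\emph{Step 2: a finer criterion.} From now on let $\sigma:=\delta(n,1-\theta)$. Suppose that $\M(D\bar u)(x_0)\le\delta_\sigma\lambda$ and $|\xi|\le td(x_0)$. Then \eqref{eq:g} and Lemma~\ref{lem:good} with $\ell=\pi_{td}(\xi)$ give $u^\theta_\lambda(x_0)=\ell(x_0)=\xi$.

\emph{Step 3: the interior.} Fix $\rho>0$. The maps $v_t/\lambda$ are $1$-Lipschitz and tend to zero in $L^1(B)$, so $\|v_t\|_\infty=o(\lambda)$. Let $\ell:=\min\{1,2d/\rho\}v_t$, extended by zero. Then $\|g-\ell\|_\infty=o(\lambda)$. For large $\lambda$ we have $|\nabla\ell|\le\frac{1+\theta}2\lambda$, and $g=\ell=v_t$ on $\{d\ge\rho/2\}$. Hence
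\[
|g(x)-\ell(x)|\le\frac2\rho\|g-\ell\|_\infty|x-y|\qquad\text{whenever }d(y)\ge\rho .
\]
By Lemma~\ref{lem:good}, $u^\theta_\lambda=v_t$ on $\{d\ge\rho\}$ for all large $\lambda$.

\emph{Step 4: conclusion.} By Steps~2 and~3, for large $\lambda$ the set $\{u^\theta_\lambda\ne u\}$ is covered, up to a null set, by the following three subsets of $\Omega$:
\[
\{v_t\ne u\},\qquad\{|u|>td\},\qquad\{d<\rho,\ \M(D\bar u)>\delta_\sigma\lambda\}.
\]
Let $S_\rho$ be the $2\rho$-neighbourhood of $\partial\Omega$. For large $\lambda$, every cube with $|D\bar u|(Q)>\delta_\sigma\lambda|Q|$ has diameter less than $\rho$. So the third set lies in $\{\M(D\bar u\mres S_\rho)>\delta_\sigma\lambda\}$. From \eqref{eq:free}, Lemma~\ref{lem:layer} and \eqref{eq:weak} we obtain
\[
\limsup_{\lambda\to\infty}\lambda|\{u^\theta_\lambda\ne u\}|\le\frac1\theta\Big(|D^su|(\Omega)+\int_{\partial\Omega}|\tr u|\dif\Haus\Big)+\frac{c}{\delta_\sigma}|D\bar u|(S_\rho).
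\]
The bracket equals $|D^su|(\R^n)$. The last term vanishes as $\rho\downarrow0$, because $|D\bar u|(\partial\Omega)=0$.

Put $\theta_k:=1-2^{-k}$. Choose $\Lambda_k\uparrow\infty$ such that $\lambda|\{u^{\theta_k}_\lambda\ne u\}|\le\theta_k^{-1}|D^su|(\R^n)+1/k$ for $\lambda\ge\Lambda_k$. Let $u_\lambda:=u_\lambda^{\theta_k}$ for $\Lambda_k\le\lambda<\Lambda_{k+1}$, and $u_\lambda:=u_\lambda^{\theta_1}$ for $\lambda<\Lambda_1$. Then \ref{T3} holds. So do \ref{T1} and \ref{T2}, since they are uniform in $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Take $u_\lambda$ from Proposition~\ref{prop:convex} if $\Omega$ is convex, and from Proposition~\ref{prop:free} or~\ref{prop:zero} otherwise. Part \ref{it:one} has been proved, and \ref{T1} contains \ref{it:lip} and \ref{it:zero}. Part \ref{it:small} follows from \ref{T2}, \eqref{eq:weak}, \ref{T3} and Lemma~\ref{lem:crit}(a), after enlarging $c$. Part \ref{it:stab} follows from \ref{T1}, \ref{it:small} and \eqref{eq:crit}. Since $\BV\hookrightarrow L^{n/(n-1)}$,
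\[
\|u-u_\lambda\|_1\le c|E_\lambda|^{1/n}\|u\|_{n/(n-1)}\to0 .
\]
Lemma~\ref{lem:crit}(b) now gives \ref{it:conv}. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{sec:proof2}

Part (a) is Lemma~\ref{lem:crit}(a). For (b), let $\varrho(x,y)$ be the length of a shortest curve in $\overline\Omega$ from $x$ to $y$. This metric is comparable to the Euclidean one, and we put $D:=\max\varrho$. If $|\nabla w|\le1$ in $\Omega$, then $w$ is $1$-Lipschitz for $\varrho$. Indeed, a smooth transversal vector field pushes curves in $\overline\Omega$ into $\Omega$ with arbitrarily small change of length.

Since $\Omega$ is the interior of $\overline\Omega$, the set $\overline\Omega$ is not convex. So there are disjoint closed balls $A,A'\subset\Omega$ of equal radius such that every segment from $A$ to $A'$ leaves $\overline\Omega$. Let $\Gamma$ be the family of all shortest curves joining a point of $A$ to a point of $A'$. Each of them meets $\partial\Omega$, since otherwise it would be a segment.

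\emph{Step 1: there is a continuous $g\ge0$ with $\|g\|_1<|A|$ and $\int_\gamma g\dif s>D$ for all $\gamma\in\Gamma$.} Fix $\sigma>0$. All radii below are smaller than $\dist(A\cup A',\partial\Omega)$.

Let $z\in\partial\Omega$ be a point at which the boundary graph is differentiable, with tangent plane $T_z$. We claim that for all small $r$, every $\gamma\in\Gamma$ parametrised by arc length with $\gamma(0)\in\partial\Omega\cap B_r(z)$ satisfies
\begin{equation}\label{eq:slab}
\dist(\gamma(s),T_z)\le\sigma r\qquad\text{for }|s|\le r .
\end{equation}
Two points $x,y\in\overline\Omega\cap B_{2r}(z)$ can be joined by a segment in $\overline\Omega$ once both are lifted by $o(r)$ in the graph direction. Hence $\varrho(x,y)\le|x-y|+o(r)$. Consequently, every blow-up limit of the arcs $\gamma|_{[-r,r]}$ as $r\downarrow0$ is a segment. It lies in a closed half-space bounded by $T_z$ and has its midpoint on $T_z$, so it lies in $T_z$. The claim follows by the Arzel\`a--Ascoli theorem.

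By the $5r$-covering lemma, all such points $z$ are covered by balls $B_{r_i}(z_i)$ for which \eqref{eq:slab} holds and the $B_{r_i/5}(z_i)$ are disjoint. Thus $\sum_ir_i^{n-1}\le c\Haus(\partial\Omega)$. The rest of $\partial\Omega$ is $\Haus$-null, so it is covered by balls $B_{s_j}(y_j)$ with $\sum_js_j^{n-1}\le\sigma$. Pass to a finite subcover of $\partial\Omega$ and put
\[
g_0:=\sum_i\frac1{r_i}\mathbf 1_{\overline B_{2r_i}(z_i)\cap\{\dist(\cdot,T_{z_i})\le\sigma r_i\}}+\sum_j\frac1{s_j}\mathbf 1_{\overline B_{2s_j}(y_j)} .
\]
Then $\|g_0\|_1\le c\sigma$ and $\int_\gamma g_0\dif s\ge2$ for all $\gamma\in\Gamma$. For small $\sigma$, take for $g$ a continuous majorant of $Dg_0$ with integral less than $|A|$.

\emph{Step 2: a perturbed metric.} For $\eps\in(0,1)$ let $\varrho_\eps$ be the length metric on $\overline\Omega$ with density $1-\eps+\eps g$. We claim that $\varrho_\eps>\varrho$ on $A\times A'$ for some $\eps$. Otherwise there are $\eps_k\downarrow0$ and curves $\gamma_k$ in $\overline\Omega$ from $x_k\in A$ to $y_k\in A'$, of length $L_k$, such that
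\[
(1-\eps_k)L_k+\eps_k\int_{\gamma_k}g\dif s\le\varrho(x_k,y_k)\le L_k .
\]
This implies $\int_{\gamma_k}g\dif s\le L_k\le\varrho(x_k,y_k)/(1-\eps_k)$. Parametrise the curves on $[0,1]$ with constant speed. A subsequence converges uniformly to some $\gamma\in\Gamma$, and the lengths converge too. Hence $\int_\gamma g\dif s\le D$, contrary to Step~1.

\emph{Step 3: the function $u$.} Apply Kantorovich--Rubinstein duality \cite[Thm.~1.14]{Vil} on the compact metric space $(\overline\Omega,\varrho_\eps)$. It provides a coupling $\Pi$ of $\Leb\mres A$ and $\Leb\mres A'$, and a function $u$ which is $1$-Lipschitz for $\varrho_\eps$, such that $u(x)-u(y)=\varrho_\eps(x,y)$ for $\Pi$-a.e.\ $(x,y)$. In particular, $u$ is Lipschitz and $|\nabla u|\le1-\eps+\eps g$ a.e.

Let $|\nabla w|\le1$ and $E:=\{w\ne u\}$. For $\Pi$-a.e.\ $(x,y)$, Step~2 gives $u(x)-u(y)>w(x)-w(y)$, so $x\in E$ or $y\in E$. Therefore $|E|\ge|E\cap A|+|E\cap A'|\ge|A|>\|g\|_1$, and
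\[
\int_E|\nabla u|\dif x\le|E|-\eps\big(|E|-\|g\|_1\big)<|E| .
\]
This proves (b). \qed

\begin{remark}[Zero boundary values on an annulus]\label{rem:annulus}
Consider case (Z) with $\Omega=B_4\setminus\overline B_1$ and $u=\min\{1,4-|x|\}$ in $\Omega$. For any $c$ we have $\bad_{\lambda/c}\subset B_2$ once $\lambda$ is large. Let $w$ be $\lambda$-Lipschitz, with $w=0$ on $B_1$ and $w=u$ outside $B_2$. Along each ray,
\[
\int_1^2|\partial_rw|\,r^{n-1}\dif r\ge\lambda\int_1^{1+1/\lambda}r^{n-1}\dif r\ge1+\frac{n-1}{2\lambda}.
\]
Hence $|Dw|(\R^n)\ge|Du|(\R^n)+\frac{n-1}{2\lambda}\Haus(\partial B_1)$, so \eqref{eq:Phi} fails. Replacing $(u,\lambda)$ by $(tu,t\lambda)$ leaves the relative excess unchanged. On this domain, parts \ref{it:lip}, \ref{it:small} and \ref{it:zero} of Theorem~\ref{thm:main} are therefore incompatible with any bound $|Du_\lambda|(\R^n)\le(1+h(\lambda))|Du|(\R^n)$ in which $h(\lambda)\to0$ is independent of $u$.
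\end{remark}

\end{document}
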